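\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sc}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R_m}
\newcommand{\vep}{\varepsilon}
\newcommand{\nn}{\mathfrak n}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\one}{\mathbf 1}
\newcommand{\D}{\mathrm D}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\ip}[1]{\langle#1\rangle}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ass}[thm]{Assumption}
\numberwithin{equation}{section}

\title{\bf The $q$-Whittaker driven particle system converges to the additive stochastic heat equation up to a sharp logarithmic threshold}
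\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the $q$-Whittaker driven particle system, a $(2+1)$-dimensional growth model expected to lie in the anisotropic Kardar--Parisi--Zhang class. Its convergence to the additive stochastic heat equation has been known through an iterated limit: one sends $q=e^{-\vep}$ to $1$ and then rescales the resulting linear SDEs. We prove that the stationary particle system itself converges in $D(\R_+,\Sc'(\R^2))$, with all limits taken together, provided $\vep\log m\to0$, where $m^2$ is the number of particles. The condition is sharp: at the scale of the torus, the convergence fails when $\vep\log m$ tends to a small positive constant. The proof replaces the integer-valued Gibbs measure by a log-concave one through Poisson summation, and bounds the nonlinear drift through corrector estimates.
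\end{abstract}

\tableofcontents

\section{Introduction and main results}

This paper concerns a totally asymmetric dynamics of $m^2$ interlacing particles on a torus, introduced by Corwin and Toninelli \cite{CT} as a model of surface growth. It depends on a parameter $q=e^{-\vep}$. Borodin, Corwin and Toninelli \cite{BCT} showed that, for fixed $m$, the fluctuations of the particles converge as $\vep\to0$ to the linear system
\begin{equation}\label{sde}
d\xi_t=A\xi_t\,dt+\sqrt v\,dW_t .
\end{equation}
They then let $m\to\infty$ and found the covariance of the additive stochastic heat equation under the scaling $(\delta^{-1/2}z,\delta^{-1}t)$ along a characteristic. Chen \cite{Chen} strengthened the last step to convergence in $C(\R_+,\Sc'(\R^2))$. For the particle system, these results give the limit
\[
\lim_{\delta\to0}\ \lim_{m\to\infty}\ \lim_{\vep\to0}.
\]
The works \cite{BCF,Chen2} on triangular arrays also take $\vep\to0$ first. This innermost limit removes the nonlinearity before any large scale is seen, and \cite[Section 1]{BCT} asks for results that do not pass through the SDEs. We give such a result and determine how large the scale may be.

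\paragraph{The anisotropic Kardar--Parisi--Zhang class.}
Wolf \cite{Wolf} predicted that the nonlinearity of the anisotropic KPZ equation is irrelevant at large scales. Cannizzaro, Erhard and Toninelli \cite{CET1} proved that the equation is nevertheless logarithmically superdiffusive. With cutoff $N$ and coupling constant of order $(\log N)^{-1/2}$, the nonlinearity survives in the limit \cite{CES} and renormalizes the coefficients of the linear equation \cite{CET2}. The particle system has a coupling constant of order $\sqrt\vep$, so these works suggest a threshold at $\vep\log m\asymp1$.

Their proofs use a Gaussian invariant measure. The recent limit theorems for driven diffusive systems \cite{CKM} and for the two-dimensional exclusion process \cite{Moulard} rest on white noise and on product measures. The invariant measure here is integer-valued and massless, and it is not ferromagnetic. We know of no earlier joint limit theorem for this model. See \cite{CGT} for a recent account of the state of interlacing dynamics.

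\paragraph{Main theorem.}
Theorem~\ref{thm:main} treats the stationary particle system and has two parts.
\begin{enumerate}
\item If $\vep\log m\to0$, the rescaled system converges to the stochastic heat equation of \cite{Chen}, with the same coefficients. The limit lives on the plane if $\delta m^2\to\infty$, and on a torus if $\delta=m^{-2}$.
\item If $\delta=m^{-2}$ and $\vep\log m\to\kappa$ for a small $\kappa>0$, this convergence fails. The nonlinearity adds a term of order $\kappa$ to the variance.
\end{enumerate}
For example, (1) covers every regime $\vep=\delta^{a}$, $m=\delta^{-b}$ with $a>0$ and $b\ge1/2$. The growth speed and the characteristic velocity are corrected by terms of order $\vep$. Proposition~\ref{prop:det} treats deterministic initial data. It extends the theorem of \cite{Chen} to joint limits in $(m,\delta)$, and to the particle system when $\vep$ is polynomially small.

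Three questions are left open. We do not identify the limit in (2). We say nothing when $\vep\log m$ exceeds a small constant, and in particular nothing for fixed $q$. We do not reach the logarithmic threshold from a flat initial condition.

The proof first compares the Gibbs measure with a continuous, uniformly log-concave measure. Since the errors are $O(e^{-c/\vep})$, this needs no renormalization group analysis of the kind used for integer-valued fields at fixed temperature \cite{BPR}. We then bound the nonlinear drift along the Langevin dynamics of the continuous measure. This step follows ideas from quantitative homogenization: sensitivity estimates for correctors \cite{NS,GNO,AD} and annealed Calder\'on--Zygmund estimates \cite{DO,JO}. The Kipnis--Varadhan method \cite{KLO} carries the bound back to the particles. Part (2) tests the resolvent against a quadratic function, as in \cite{LQSY,CES}.

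\paragraph{Organization of this paper.}
Section~\ref{sec:model} describes the model, and Section~\ref{sec:setup} states the results. Sections~\ref{sec:lattice} and~\ref{sec:nonlin} contain the two main estimates. The two parts of the theorem are proved in Sections~\ref{sec:conv} and~\ref{sec:sharp}. Section~\ref{sec:not} lists the notation.

\section{Gibbs representation of the stationary measure}\label{sec:model}

Fix integers $0<m_2<m$ and $\ell\ge1$. Put $n=m^2$, $L=\log m$ and
\[
\cR=\Z^2/\big(\Z(m,0)+\Z(-m_2,m)\big),\qquad
\mathsf d=\vep\ell/m,\quad \mathsf c=\mathsf d\,m_2/m,\quad \mathsf b=\mathsf d-\mathsf c .
\]
A configuration is a map $p\mapsto x_p$ from $\Z^2$ to $\Z$ such that
\[
\eta(p)=\sqrt\vep\,x_p-\vep^{-1/2}(\mathsf d p_1+\mathsf c p_2)
\]
is a function on $\cR$, and the gaps $B_p=x_{p+e_1-e_2}-x_p-1$ and $C_p=x_p-x_{p-e_2}$ are nonnegative. Set $D_p=B_{p-e_1}+C_p$. Particle $p$ carries a clock of rate $r_p/\vep$, where
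\[
r_p=\frac{(1-q^{B_p})(1-q^{D_p+1})}{1-q^{C_p+1}} .
\]
When it rings, $x_p$ increases by one. So do $x_{p+e_2},\dots,x_{p+ke_2}$, where $k\ge0$ is maximal with $C_{p+e_2}=\dots=C_{p+ke_2}=0$. Modulo constants, $\eta_t$ is a finite Markov chain, with generator $\cL$.

By \cite[Theorem 1]{CT}, the measure
\[
\pi\propto\prod_{p\in\cR}\frac{(q;q)_{D_p}}{(q;q)_{B_{p-e_1}}(q;q)_{C_p}},\qquad (q;q)_i=\prod_{j=1}^i(1-q^j),
\]
is stationary. The proof there shows that the adjoint $\cL^*$ moves $p$ to the left, pushing downwards, at rate $r_p^*/\vep$, where
\begin{equation}\label{rstar}
r_p^*=\frac{(1-q^{D_{p+e_1}+1})(1-q^{B_{p-e_1+e_2}})}{1-q^{C_{p+e_2}+1}},\qquad \sum_pr_p^*=\sum_pr_p .
\end{equation}
The particles in \cite{CT} are unlabelled, which does not affect the balance equations. We write $\cE(f,f')=-\frac12\pi[f(\cL+\cL^*)f']$ and $\cE(f)=\cE(f,f)$.

\begin{ass}\label{ass}
We work along a sequence with $\vep\to0$, $m\to\infty$, $(\mathsf b,\mathsf c)$ convergent in $(0,\infty)^2$, and $\vep L\le\kappa_0$. The constant $\kappa_0>0$ depends only on the limit of $(\mathsf b,\mathsf c)$, and it is chosen after all other constants.
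\end{ass}

All statements hold far enough along the sequence. A quantity is \emph{negligible}, written $\nn$, if it is $O(e^{-c/\vep})$. We write $a\approx b$ if $a-b=\nn$. For small $\kappa_0$, a negligible quantity remains so after multiplication by a fixed power of $m/\vep$. We use this finitely many times.

Let $\ip{\cdot,\cdot}$ and $\|\cdot\|$ refer to $\ell^2(\cR)$, and let $\partial F$ be the gradient of a function $F(\eta)$. Define $\nabla\eta(p)\in\R^6$ by
\[
\nabla_y\eta(p)=\eta(p+y)-\eta(p),\qquad y\in\{\pm e_1,\pm e_2,\pm(e_1-e_2)\},
\]
and put $\nabla^c_i=\frac12(\nabla_{e_i}-\nabla_{-e_i})$. The coefficients in \eqref{sde} are $v=(1-e^{-\mathsf b})(1-e^{-\mathsf d})/(1-e^{-\mathsf c})$ and
\[
A=v\Big(\frac{\nabla_{e_1-e_2}}{e^{\mathsf b}-1}+\frac{\nabla_{-e_2}}{e^{\mathsf c}-1}-\frac{\nabla_{-e_1}}{e^{\mathsf d}-1}\Big).
\]
The linearizations of $\vep^{-1/2}r_p$ and $\vep^{-1/2}r^*_p$ at $\eta=0$ are $A\eta(p)$ and $-A^{\mathsf T}\eta(p)$, up to $O(\vep)$ in the coefficients.

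To rewrite $\pi$, put $\tau_p\eta=\big(\eta(p-e_2)-\eta(p-e_1),\,\eta(p)-\eta(p-e_2)\big)$ and $z_*=(\mathsf b-\vep,\mathsf c)$. Then $\vep(B_{p-e_1},C_p)=z_*+\sqrt\vep\,\tau_p\eta$. Define
\[
\Lambda_\vep(s)=\sum_{j\ge1}\frac{e^{-js}}{j^2}\,\frac{j\vep}{e^{j\vep}-1},\qquad
\mathcal V_\vep(s_1,s_2)=\Lambda_\vep(s_1)+\Lambda_\vep(s_2)-\Lambda_\vep(s_1+s_2).
\]
Let $\Psi(z)=\mathcal V_\vep(z_*+z)-\mathcal V_\vep(z_*)-\mathcal V_\vep'(z_*)z$ if $z_*+z\in\R_+^2$, and $\Psi(z)=\infty$ otherwise. Since $\log(q;q)_i=\log(q;q)_\infty+\vep^{-1}\Lambda_\vep(\vep i)$ and $\sum_p\tau_p\eta=0$,
\[
\pi\propto\exp\Big(-\vep^{-1}\sum_p\Psi(\sqrt\vep\,\tau_p\eta)\Big).
\]
As $\vep\to0$, $\Lambda_\vep$ converges uniformly on $\{\operatorname{Re}s\ge0\}$, and at rate $O(\vep)$ on compact subsets of the interior. The limit satisfies $\Lambda_0''(s)=1/(e^s-1)$. Hence $\mathcal V_0''$ is positive definite on $(0,\infty)^2$, because
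\[
(e^{s_1}-1)+(e^{s_2}-1)<e^{s_1+s_2}-1 .
\]
Put $a_0=\mathcal V_0''(\mathsf b,\mathsf c)$. Then $\Psi''(0)=a_0+O(\vep)$.

\begin{lem}\label{lem:pot}
Let $\omega>0$ be small. There are $\gamma>0$ and convex functions $\overline\Psi,\underline\Psi$ on $\R^2$ such that:
\begin{enumerate}
\item both equal $\Psi$ on $\{|z|\le\gamma\}$, and $\Psi$ is holomorphic with bounded derivatives on the complex ball of radius $\gamma$;
\item $\overline\Psi$ is smooth, $|\overline\Psi''-a_0|\le\omega$, and its third and fourth derivatives are bounded;
\item $c\min(|z|^2,|z|)\le\underline\Psi\le\min(\overline\Psi,\Psi)$ and $\underline\Psi''\le C$.
\end{enumerate}
\end{lem}

\begin{proof}
To define $\overline\Psi$, multiply $\Psi(z)-\frac12a_0[z,z]=O(\vep|z|^2+|z|^3)$ by a smooth cutoff that equals $1$ on a small ball, and add back $\frac12a_0[z,z]$. Strict convexity of $\mathcal V_0$ and uniform convergence give $\Psi(z)\ge\vartheta|z|$ outside that ball, for some $\vartheta>0$. Let $\underline\Psi(z)=\inf_y\{\overline\Psi(z-y)+\vartheta|y|\}$. This function is convex and has the same upper bound on its Hessian as $\overline\Psi$. It is at most $\min(\overline\Psi,\vartheta|z|)$, and it equals $\overline\Psi$ where $|\overline\Psi'|\le\vartheta$. Now take $\gamma$ small.
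\end{proof}

The constant $\omega$ is fixed in Lemma~\ref{lem:CZ}. Let $H(\eta)=\vep^{-1}\sum_p\overline\Psi(\sqrt\vep\,\tau_p\eta)$, and define $\underline H$ likewise. Let $\nu\propto e^{-H}$ be the probability measure on real functions with zero sum.

Since $\tau_p\eta$ is linear in $\nabla\eta(p)$, we may regard $\overline\Psi$ as a function on $\R^6$. Then $H''=\nabla^*a\nabla$ with $a(p)=\overline\Psi''(\sqrt\vep\,\nabla\eta(p))$. The operator
\[
\cA_0=\nabla^*a_0\nabla=-(A+A^{\mathsf T})/v
\]
has symbol $\lambda_0(k)\asymp|k|^2$, and $H''\ge\cA_0/2$. The Brascamp--Lieb inequality and the Bakry--\'Emery criterion \cite{BGL} give
\begin{equation}\label{BL}
\Var_\nu F\le2\,\nu\ip{\partial F,\cA_0^{-1}\partial F},\qquad \nu(|F-\nu F|>t)\le2e^{-ct^2}.
\end{equation}
The second bound holds when $|F(\eta)-F(\eta')|\le\|\nabla(\eta-\eta')\|$. Translation invariance gives $\nu[\eta(p)]=0$, so $\nabla\eta(p)$ is uniformly sub-Gaussian under $\nu$.

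\section{Setup for the main theorem}\label{sec:setup}

Following \cite{Chen}, set
\[
U=-\sum_yA_{0,y}\,y,\qquad Q=-\sum_yA_{0,y}\,yy^{\mathsf T},\qquad V=(-Q)^{-1/2}.
\]
Start the particle system from $\pi$. Let $\vep^{-1/2}\bar v$ be the mean speed of $\eta_t(p)$, and let $\xi_t=\eta_t-\vep^{-1/2}\bar vt$. Given a vector $U_\vep$, define
\begin{equation}\label{Xdelta}
X^\delta_t(\phi)=\int_{\R^2}\xi_{t/\delta}\big(\lfloor\delta^{-1}U_\vep t+\delta^{-1/2}V^{-1}z\rfloor\big)\phi(z)\,dz,\qquad\phi\in\Sc(\R^2).
\end{equation}
We fix $\phi_*\in\Sc(\R^2)$ with integral one, and add a constant to $\xi$ so that $X^\delta_0(\phi_*)=0$. The limit equation is
\begin{equation}\label{SHE}
\partial_tX=\tfrac12\Delta X+\sqrt{v|\det V|}\,\dot W,
\end{equation}
with the limiting values of $v$ and $V$.

\begin{thm}[Main theorem]\label{thm:main}
Under Assumption~\ref{ass}, $\bar v=v+O(\vep)$, and there are vectors $U_\vep=U+O(\vep)$ for which the following hold.
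\begin{enumerate}
\item Suppose that $\vep\log m\to0$, $\delta\to0$ and $\delta m^2\to\infty$. Then $X^\delta$ converges in distribution in $D(\R_+,\Sc'(\R^2))$ to the solution of \eqref{SHE}. Its initial condition is an independent Gaussian free field of covariance $v|\det V|(-\Delta)^{-1}$, pinned by $X_0(\phi_*)=0$. If instead $\delta=m^{-2}$, the same holds on the torus $\R^2/V\big(\Z(1,0)+\Z(-\mathsf c/\mathsf d,1)\big)$.
\item Suppose that $\delta=m^{-2}$ and $\vep\log m\to\kappa\in(0,\kappa_0]$. Let $\bar X_t=n^{-1}\sum_p\xi_{nt}(p)$ be the mean height, and let
\[
Y=\int_0^\infty e^{-t}(\bar X_t-\bar X_0)\,dt .
\]
Then the laws of $Y$ are tight, and every limit point has variance in $[v/2+c\kappa,\ v/2+C\kappa]$. Equation \eqref{SHE} gives the variance $v/2$, and the convergence in (1) fails for every choice of $U_\vep$.
\end{enumerate}
\end{thm}

The theorem rests on a quantitative Boltzmann--Gibbs principle. Given $u\in\R^2$, put $A_\vep=A+u\cdot\nabla^c$ and $U_\vep=U-u$. Define the nonlinear part $\Upsilon_t=\Upsilon(\eta_t)$ of the drift by
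\begin{equation}\label{semimart}
d\xi_t=(A_\vep\xi_t+\Upsilon_t)\,dt+d(\text{martingale}).
\end{equation}

\begin{prop}\label{prop:BG}
There is $u=O(\vep)$ such that, for every $T>0$ and every deterministic $C^1$ path $\phi_s\in\R^{\cR}$,
\[
\E\sup_{t\le T}\Big|\int_0^t\ip{\phi_s,\Upsilon_s}\,ds\Big|^2\le C\Big(1+\frac Tn\Big)\,\vep\log m\int_0^T\|\phi_s\|^2\,ds .
\]
\end{prop}

For deterministic initial data we have the following more elementary statement.

\begin{prop}\label{prop:det}
Let $\delta\to0$ and $\delta m^2\to\infty$. Define $X^\delta$ by \eqref{Xdelta} with $U_\vep=U$ and no pinning, where $\xi$ is one of the following.
\begin{enumerate}
\item A solution of \eqref{sde} on $\cR$, or on $\Z^2$ with initial data of polynomial growth. Here $v>0$, and $A$ is any translation-invariant matrix of finite range with zero row sums, $A+A^{\mathsf T}\le0$ and $Q<0$.
\item The field $\eta_t-\vep^{-1/2}vt$ of the particle system, where $\vep(m^2+\|\nabla\eta_0\|)^8\to0$.
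\end{enumerate}
If $X_0^\delta$ is deterministic and converges weakly to $X_0\in\Sc'(\R^2)$, then $X^\delta$ converges in distribution to the solution of \eqref{SHE} started from $X_0$.
\end{prop}

The hypothesis on initial data in \cite[Theorem 3.1]{Chen} gives $X_0^\delta\to|\det V|\mu^0$ by the Banach--Steinhaus theorem. So that theorem is the case of $\Z^2$ in (1).

\paragraph{Organization of the proof of Theorem~\ref{thm:main}.}
For a function $F$ with $\nu F=0$, let
\[
\|F\|_{-1}=\sup\{\nu[Ff]:\nu\|\partial f\|^2\le1\}.
\]
Proposition~\ref{prop:transfer} shows that this norm controls $\pi[Ff]$ in terms of $\cE(f)$. Proposition~\ref{prop:lang} bounds the norm for the nonlinear drift. Together they give Proposition~\ref{prop:BG}, and part (1) follows by a martingale problem. Part (2) applies the same two estimates to a cubic function.

\section{Removal of the lattice}\label{sec:lattice}

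\subsection{Concentration near the crystalline configuration}

Put $\gamma_j=\lambda^{j+1}\gamma$ for $0\le j\le7$, where $\lambda$ is a small constant. Call the triangle $\{p,p-e_1,p-e_2\}$ \emph{$j$-bad} if $\sqrt\vep|\tau_p\eta|>\gamma_j$. Let $N_j$ be the number of $j$-bad triangles, and $G_j=\{N_j=0\}$. The symbol $\Sigma$ stands for $\sqrt\vep$ times a sum over a translate $o+\sqrt\vep\Z$.

\begin{lem}\label{lem:site}
Let $\eta\in\R^{\cR}$, let $h(s)$ be $H(\eta+s\one_p)$ or $\underline H(\eta+s\one_p)$, and put $z_h=\int_\R e^{-h}$.
\begin{enumerate}
\item We have $\Sigma e^{-h}\le2z_h$.
\item Suppose that $j\ge1$ and that none of the three triangles containing $p$ is $j$-bad. Let $I=\{\sqrt\vep|s|\le\gamma_{j-1}/4\}$. Then $\Sigma_{I^c}e^{-h}+\int_{I^c}e^{-h}=\nn z_h$. If $F$ is holomorphic and bounded by $1$ on $\{\sqrt\vep|s|\le\gamma_{j-1}\}$, then
\[
\Sigma_IFe^{-h}-\int_IFe^{-h}=\nn z_h .
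\]
\end{enumerate}
\end{lem}

\begin{proof}
By unimodality, $|\Sigma e^{-h}-z_h|\le\sqrt\vep\max e^{-h}$. Also $h''\le C$ gives $z_h\ge c\max e^{-h}$. This proves (1).

In (2), we have $|h'(0)|\le C\gamma_j/\sqrt\vep$ and $h''\ge c$ on $I$. For small $\lambda$, convexity gives
\begin{equation}\label{tail}
h(s)\ge h(0)+c|s|/\sqrt\vep\qquad(s\notin I/2).
\end{equation}
This proves the first claim and lets us move the endpoints of $I$ to $o+\sqrt\vep(\Z+\frac12)$. By the residue theorem, the difference in the second claim is
\[
\sum_\pm\int_{\mathcal C_\pm}\frac{F(s)e^{-h(s)}}{e^{\mp2\pi i(s-o)/\sqrt\vep}-1}\,ds .
\]
Here $\mathcal C_\pm$ joins the endpoints along three sides of a rectangle of height $\gamma_{j-1}/(4\sqrt\vep)$ in the upper or lower half-plane. On $\mathcal C_\pm$ the denominator has modulus at least $\frac12e^{2\pi|\operatorname{Im}s|/\sqrt\vep}$, and $|e^{-h(s)}|\le e^{-h(\operatorname{Re}s)+C|\operatorname{Im}s|^2}$. For small $\gamma$, the integrand is therefore at most $2e^{-h(\operatorname{Re}s)-\pi|\operatorname{Im}s|/\sqrt\vep}$. The horizontal sides contribute $\nn z_h$. By \eqref{tail}, so do the vertical sides.
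\end{proof}

\begin{lem}\label{lem:huber}
Let $\underline\nu\propto e^{-\underline H}$ on real functions with zero sum. For each constant $K\ge0$, we have $\underline\nu[e^{KN_7}]\approx1$ and $\underline\nu(G_7)\approx1$.
\end{lem}

\begin{proof}
Let $z(s)=\int_{sG_7}e^{-\underline H}$. By Pr\'ekopa's theorem, $z$ is log-concave. Since $\underline H=H$ on $G_7$, \eqref{BL} gives $z(1/2)/z(1/4)\approx1$. Log-concavity then gives $z(n)/z(1/2)\approx1$.

Outside $nG_7$ we have $\underline H\ge cn/\vep$. Moreover $\underline H(\eta)/2\ge\underline H(\eta/2)$. Hence $z(\infty)-z(n)\le e^{-cn/\vep}2^nz(\infty)$, and so $\underline\nu(G_7/2)\approx1$.

We now use the Pr\'ekopa--Leindler inequality as in \cite{Maurey}. If $|z|>\gamma_7$ and $|z'|\le\gamma_7/2$, then
\[
\underline\Psi(z)+\underline\Psi(z')-2\underline\Psi\big(\tfrac{z+z'}2\big)\ge c,
\]
because $\underline\Psi$ is uniformly convex on the first $\gamma_7/4$ units of the segment from $z'$ to $z$. So the midpoint defect of $\underline H$ between $\{N_7\ge k\}$ and $G_7/2$ is at least $ck/\vep$. The inequality gives $\underline\nu(N_7\ge k)\,\underline\nu(G_7/2)\le e^{-ck/\vep}$. Summing over $k\ge1$ finishes the proof.
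\end{proof}

Colour $\cR$ with the colours $1,\dots,7$ so that neighbours differ. In a configuration, each $\eta(p)$ lies in a fixed translate of $\sqrt\vep\Z$. Let $\mathbb X_j$ be the space obtained by allowing real values at sites of colour at most $j$, with no interlacing constraint, modulo constants in $\sqrt\vep\Z$. Equip it with the product of Lebesgue measures and sums $\Sigma$, and let $\pi_j\propto e^{-H}$ on $\mathbb X_j$. Then $\pi_7$ is the product of $\nu$ and a uniform law for the constant.

Let $G_j'$ be the set of values off colour $j$ that can be completed to a real function in $G_j$.

\begin{prop}\label{prop:conc}
The quantities $\pi(G_0^c)$, $\pi_j(G_j^c)$ and $\|\pi-\pi_0\|_{TV}$ are negligible. For $j\ge1$, the marginals of $\pi_{j-1}$ and $\pi_j$ off colour $j$ are at negligible total variation distance, and both give $G_j'$ mass $\approx1$.
\end{prop}

\begin{proof}
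Write $Z_j(w)=\int_{\mathbb X_j}we^{-\underline H}$. Put $K_0=0$ and $K_j=3K_{j-1}+1$. Fix the values off colour $j$. A triangle has at most one vertex of colour $j$, so the integral over that colour factorizes. For a site $p$ of colour $j$, let $N_j^p$ count the $j$-bad triangles containing $p$. We claim that
\[
\Sigma\,e^{-h+K_{j-1}N^p_{j-1}}\le(1+\nn)\int e^{-h+K_jN_j^p}.
\]
If $N_j^p$ vanishes for some real value of $\eta(p)$, apply Lemma~\ref{lem:site}(2) at that value, noting that $N_{j-1}^p=0$ on $I$. Otherwise $N_j^p\ge1$ everywhere, and Lemma~\ref{lem:site}(1) applies since $2e^{3K_{j-1}}\le e^{K_j}$.

Taking the product over sites gives $Z_{j-1}(e^{K_{j-1}N_{j-1}})\le(1+\nn)Z_j(e^{K_jN_j})$. Lemma~\ref{lem:site}(2) also gives $Z_j(\one_{G_j})\le(1+\nn)Z_{j-1}(\one_{G_{j-1}})$. With Lemma~\ref{lem:huber}, we obtain
\[
Z_j(1)\le(1+\nn)Z_7(e^{K_7N_7})\le(1+\nn)Z_7(\one_{G_7})\le(1+\nn)Z_j(\one_{G_j}).
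\]
The weights of $\pi$ and $\pi_j$ are at most $e^{-\underline H}$, with equality on $G_0$. This proves the first assertion. It also shows that all normalizing constants agree up to factors $1+\nn$. On $G_j'$, Lemma~\ref{lem:site}(2) shows that the two marginal densities have ratio $1+\nn$. This proves the second assertion.
\end{proof}

\subsection{Comparison of the Dirichlet forms}

Let $P_j$ resample the sites of colour $j$ from the law proportional to $e^{-H}$ on the lattice, given the other values. Let $P_j^c$ do the same on the real line. Write $\Var_j$ and $\Cov_j$ for variance and covariance under $P_j$. On $\mathbb X_j$, let $\partial^j_p$ be the derivative in $\eta(p)$ if $p$ has colour at most $j$. Otherwise let it be the forward difference quotient of step $\sqrt\vep$.

\begin{lem}\label{lem:grad}
Pointwise, $\Var_jf+\|\partial^jP_jf\|^2\le C\,P_j\|\partial^{j-1}f\|^2$.
\end{lem}

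\begin{proof}
Under $P_j$ the coordinates are independent. Each has weights $w_i\propto e^{-h(o+i\sqrt\vep)}$ with $c\le h''\le C$. Index them so that the mode is $0$. For $i\ge0$, uniform convexity gives
\[
\sum_{k\ge i}w_k\le\frac{Cw_i}{\sqrt\vep},\qquad\sum_{0\le k\le i}\frac1{w_k}\le\frac C{w_i\sqrt\vep},
\]
and the same holds to the left of the mode. By the discrete Hardy inequality \cite{Miclo}, the Poincar\'e constant for unit differences is at most a constant times the supremum of the product of these sums, that is, $C/\vep$. Tensorization gives the bound on $\Var_jf$. The coordinates are also uniformly sub-Gaussian about their modes.

If $p$ has colour $j$, then $\partial^j_pP_jf=0$. Otherwise
\[
\partial_p^jP_jf=P_j[\ell_p\,\partial_p^{j-1}f]+\Cov_j(f,\varrho_p).
\]
For a real site, $\ell_p=1$ and $\varrho_p=-\partial_pH$. For a lattice site, $\ell_p$ is the likelihood ratio produced by increasing $\eta(p)$ by $\sqrt\vep$, and $\varrho_p=(\ell_p-1)/\sqrt\vep$. Both functions involve only the neighbours of $p$ of colour $j$. In these variables $\log\ell_p$ is $C\sqrt\vep$-Lipschitz and $\partial_pH$ is $C$-Lipschitz. Hence $P_j\ell_p^2+\Var_j\varrho_p\le C$.

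Each $\varrho_p$ is independent of all but boundedly many of the others, so $\sum_p\Cov_j(f,\varrho_p)^2\le C\Var_jf$. The Cauchy--Schwarz inequality handles the first term.
\end{proof}

Call a $C^1$ function $F$ on $\R^{\cR}$ \emph{tame} if it has three properties. It is invariant under adding constants. Both $F$ and $\partial F$ are bounded by a fixed power of $(m/\vep)(1+\|\nabla\eta\|)$. Finally, $F$ extends holomorphically, with the same bounds, from $\{\max_p\sqrt\vep|\tau_p\eta|<\gamma\}$ to the corresponding complex domain.

Replacing a tame $F$ by $F\one_{G_0}$ changes its moments under $\pi$ and $\nu$ negligibly. We make this replacement whenever we apply $P_j$, $P_j^c$ or $\pi_j$. On $G_j'$, restrict each site of colour $j$ to its interval $I$ and apply Lemma~\ref{lem:site}(2) one site at a time. This gives $P_jF\approx P_j^cF$. By Proposition~\ref{prop:conc},
\begin{equation}\label{tame}
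\pi F\approx\pi_jF\approx\nu F .
\end{equation}
The same argument applies to products of tame functions and to $\|\partial F\|^2$.

\begin{prop}\label{prop:transfer}
Let $F$ be tame, with $\nu F=0$ and $\|F\|_{-1}^2+\nu\|\partial F\|^2\le\sigma^2$, where $\sigma$ is at most a fixed power of $m/\vep$. Then every function $f$ of the gaps satisfies
\[
|\pi[Ff]|\le C\sigma\,\cE(f)^{1/2}+\nn\|f\|_\infty .
\]
\end{prop}

\begin{proof}
Assume $\|f\|_\infty=1$. Extend $f$ by zero to a function $f_0$ on $\mathbb X_0$, and put $f_j=P_jf_{j-1}$. On $G_0$ there is no pushing and $r_p\ge c$. Hence $\pi_0\|\partial^0f_0\|^2\le C\cE(f)+\nn$. By Lemma~\ref{lem:grad}, all $\partial^jf_j$ are bounded by powers of $m/\vep$. The same lemma and Proposition~\ref{prop:conc} give, by induction,
\[
\pi_{j-1}[\Var_jf_{j-1}]+\pi_j\|\partial^jf_j\|^2\le C\cE(f)+\nn .
\]
Since $f_j$ does not depend on colour $j$,
\[
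\pi_{j-1}[Ff_{j-1}]=\pi_{j-1}[\Cov_j(F,f_{j-1})]+\pi_{j-1}[(P_jF)f_j],
\]
and the last term is $\approx\pi_j[(P_j^cF)f_j]=\pi_j[Ff_j]$.

On $G_j'$, the variance $\Var_jF$ differs negligibly from the variance under $P_j^c$ conditioned on the intervals $I$. That law is uniformly log-concave, so its Poincar\'e inequality and \eqref{tame} give $\pi_{j-1}[\Var_jF]\le C\sigma^2+\nn$. Thus each covariance term is at most $C\sigma\cE(f)^{1/2}+\nn$. Finally, averaging $f_7$ over the constant shows that $|\pi_7[Ff_7]|\le\sigma(\pi_7\|\partial f_7\|^2)^{1/2}+\nn$.
\end{proof}

\section{Estimates of the nonlinear parts}\label{sec:nonlin}

Let $\mathsf B$ be a two-sided standard Brownian motion in the space of functions with zero sum. Let $\zeta$ be the stationary solution of
\[
d\zeta_t=-\partial H(\zeta_t)\,dt+\sqrt2\,d\mathsf B_t ,
\]
and put $\cA=H''(\zeta_t)=\nabla^*a\nabla$. On functions with zero sum, $\cA\ge c/n$. So the equation
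\begin{equation}\label{par}
(\pm\partial_t+\cA)z=\nabla^*f
\end{equation}
has a unique square-integrable solution with zero sum if $f$ is square-integrable, and a unique stationary one if $f$ is stationary. The dynamics is reversible with spectral gap at least $c/n$. By the spectral theorem,
\begin{equation}\label{spectral}
\|F-\nu F\|_{-1}^2\le\frac Cn\Var\int_0^nF(\zeta_t)\,dt .
\end{equation}

Perturbing $d\mathsf B$ by $\dot h\,dt$ changes $\zeta$ to first order by the solution of $(\partial_t+\cA)\zeta'=\sqrt2\,\dot h$. By duality,
\begin{equation}\label{dual}
\int\ip{f,\nabla\zeta'}\,dt=\sqrt2\int\ip{w,\dot h}\,dt,\qquad\text{where }(-\partial_t+\cA)w=\nabla^*f .
\end{equation}
Write $\D$ for the Malliavin derivative, $\|\cdot\|_\beta$ for the norm of $L^\beta(\Omega)$, and $\bx=(t,p)$ for points of $\R\times\cR$. We use the Gaussian Poincar\'e inequality
\[
\|F-\E F\|_\beta\le C\big\|\,\|\D F\|_{L^2}\big\|_\beta,\qquad\beta=2,4 .
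\]
Put $\tn f_\beta^2=\int\|f(\bx)\|_\beta^2\,d\bx$. By Minkowski's inequality, $\big\|\|f\|_{L^2}\big\|_\beta\le\tn f_\beta$.

\subsection{Weighted regularity}

Let $d(\bx)=|t|^{1/2}+|p|$, where $|p|$ is the distance to $0$ in $\cR$. Put $\rho=\min(1+d,m)$.

\begin{lem}\label{lem:CZ}
Let $\omega$ be small enough, $\alpha,\beta\in\{2,4,8\}$ and $w\in\{1,\rho^2\}$. For the solution of \eqref{par}, the map $f\mapsto\nabla z$ is bounded on $L^\alpha(w\,d\bx;L^\beta(\Omega))$, and $\tn z_\beta\le C\tn{\rho f}_\beta$. The Green function $\Gamma$ of $\pm\partial_t+\cA$ with pole $0$ satisfies $\tn{\rho\nabla\Gamma}_8^2\le CL$. All constants are uniform in $m$.
\end{lem}

\begin{proof}
For $j\ge1$ and $t>0$, the heat kernel of $\cA_0$ satisfies
\begin{equation}\label{heat}
|\partial_t^i\nabla^je^{-t\cA_0}(p)|\le C(1+d)^{-2-j-2i}e^{-ct/n}.
\end{equation}
For $t\le n$, integrate by parts in the Fourier integral on $\Z^2$ and periodize. For $t\ge n$, sum the Fourier series.

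The space $\R\times\cR$ with the metric $d$ is doubling, uniformly in $m$. Balls of radius $r\in[1,m]$ have volume of order $r^4$. It follows that $\rho^2$ is a Muckenhoupt $A_2$ weight, uniformly in $m$.

The operator $\nabla(\pm\partial_t+\cA_0)^{-1}\nabla^*$ is bounded on $L^2$ by Plancherel's theorem. Split off smoothly the part of its kernel in $\{d\le10\}$, which is bounded and acts boundedly on all our spaces. By \eqref{heat}, the rest is a Calder\'on--Zygmund kernel. We use the following theorem \cite{Lorist}. On a doubling metric measure space, an operator with such a kernel that is bounded on $L^{\alpha_0}(E)$, for a Banach space $E$ and one $\alpha_0\in(1,\infty)$, is bounded on $L^\alpha(w;E)$ for all $\alpha\in(1,\infty)$ and $w\in A_\alpha$. Apply it first to scalars with $\alpha_0=2$. By Fubini's theorem, it then applies to $E=L^\beta(\Omega)$ with $\alpha_0=\beta$. Since $|a-a_0|\le C\omega$, a Neumann series gives the first assertion.

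Next, $z=(\pm\partial_t+\cA_0)^{-1}\nabla^*\big(f-(a-a_0)\nabla z\big)$. The kernel of this operator is bounded by $\mathsf k=C(1+d)^{-3}e^{-c|t|/n}$. A dyadic decomposition gives $\mathsf k*\rho^{-s}\le C\rho^{1-s}$ for $s=2,3$. Schur's test with the function $\rho^{-2}$ then yields $\|\mathsf k*g\|_{L^2}\le C\|\rho g\|_{L^2}$. This proves the bound on $z$.

Finally, let $\Gamma_0$ be the Green function for $\cA_0$. Then $\Gamma-\Gamma_0$ solves \eqref{par} with $f=-(a-a_0)\nabla\Gamma_0$, and $\int\rho^2|\nabla\Gamma_0|^2\le\int\rho^2\mathsf k^2\le CL$.
\end{proof}

If $f$ is stationary in time, the solution with data $f\one_{[0,T]}$ approaches the stationary solution exponentially fast away from $0$ and $T$. Letting $T\to\infty$, we see that the unweighted bounds of this section also hold per unit time for stationary data.

\subsection{Sensitivity and correctors}

\begin{lem}\label{lem:sens}
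Let $b(\bx)\in\R^6$ be a fixed function of $\sqrt\vep\,\nabla\zeta(\bx)$, bounded together with its derivative. Let $z^\phi$ solve \eqref{par} with $f=\phi b$, where the scalar field $\phi$ is deterministic or linear in $\mathsf B$. Then
\[
\D_\by z^\phi(\bx)=z^{\D_\by\phi}(\bx)+\sqrt2\,w^\bx(\by),\qquad\int\tn{w^\bx}_4^2\,d\bx\le C\vep L\,\tn\phi_8^2 .
\]
In particular, $\tn{z^\phi-\E z^\phi}_4\le C\sqrt{\vep L}\,\|\phi\|_{L^2}$ for deterministic $\phi$.
\end{lem}

\begin{proof}
Primes on $a$ and $b$ denote derivatives in $\nabla\zeta$, so that $|a'|+|b'|\le C\sqrt\vep$. Put $J=\phi b'-a'\nabla z^\phi$. By Lemma~\ref{lem:CZ}, $\tn J_8\le C\sqrt\vep\,\tn\phi_8$.

The variation of $z^\phi$ solves \eqref{par} with $f=\phi'b+J\nabla\zeta'$, where $\phi'$ is the variation of $\phi$. Let $\Gamma^\bx$ be the Green function of the adjoint equation with pole $\bx$. The second term of $f$ contributes $\int\ip{\nabla\Gamma^\bx,J\nabla\zeta'}\,dt$ to the variation at $\bx$. By \eqref{dual}, the stated formula holds with
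\[
(-\partial_t+\cA)w^\bx=\nabla^*(J^{\mathsf T}\nabla\Gamma^\bx).
\]
Lemma~\ref{lem:CZ}, centred at $\bx$, and H\"older's inequality give
\[
\tn{w^\bx}_4^2\le C\int\rho(\by-\bx)^2\,\|\nabla\Gamma^\bx(\by)\|_8^2\,\|J(\by)\|_8^2\,d\by .
\]
By stationarity, $\|\nabla\Gamma^\bx(\by)\|_8$ depends only on $\by-\bx$. Integrating in $\bx$ gives the bound $CL\tn J_8^2$. The last assertion follows from the Poincar\'e inequality.
\end{proof}

Let $\iota_i=(y_i)_y\in\R^6$ be the gradient of the $i$th coordinate function. Let $\theta_i$ be the stationary solution of
\[
(\partial_t+\cA)\theta_i=-\nabla^*(a\iota_i)=-\nabla^*((a-a_0)\iota_i).
\]
Translation invariance and the zero sum give $\E\theta_i=0$. Since $\|a-a_0\|_\beta\le C\sqrt\vep$, Lemmas~\ref{lem:CZ} and~\ref{lem:sens} give, at every point,
\begin{equation}\label{corr}
\|\nabla\theta_i\|_2\le C\sqrt\vep,\qquad\|\theta_i\|_2\le C\sqrt{\vep L}.
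\end{equation}

An \emph{observable} is a field $g(p)=\vep^{-1/2}\mathsf g(\sqrt\vep\,\nabla\eta(p))$, where $\mathsf g$ has bounded derivatives of orders one to three and $|\mathsf g'(0)|\le C\vep$. Put $b=\mathsf g'(\sqrt\vep\,\nabla\zeta)$, so that $\|b\|_\beta\le C\sqrt\vep$. Define
\[
u_i=\E[b\cdot(\iota_i+\nabla\theta_i)],\qquad\hat g=g-\nu g-u\cdot\nabla^c\eta .
\]
Taylor's formula and $\E\nabla\zeta=0$ give $\E b=O(\vep)$. So $u=O(\vep)$ by \eqref{corr}. The derivative $\hat b$ of $\hat g$ in $\nabla\zeta$ satisfies
\begin{equation}\label{centred}
\|\hat b\|_\beta\le C\sqrt\vep,\qquad\E[\hat b\cdot(\iota_i+\nabla\theta_i)]=0 .
\end{equation}

\begin{prop}\label{prop:lang}
Let $\phi\in L^2(\R\times\cR)$ be deterministic, and let $(-\partial_t+\cA)z^\phi=\nabla^*(\phi\hat b)$. Then
\[
\tn{z^\phi}_4+\Big\|\int\ip{\phi_t,\hat g(\zeta_t)}\,dt\Big\|_4\le C\sqrt{\vep L}\,\|\phi\|_{L^2}.
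\]
Consequently, $\|\ip{\phi,\hat g}\|_{-1}\le C\sqrt{\vep L}\,\|\phi\|$ for $\phi\in\R^{\cR}$.
\end{prop}

\begin{proof}
By \eqref{dual}, the time integral has Malliavin derivative $\sqrt2\,z^\phi$. In view of Lemma~\ref{lem:sens}, it remains to bound $\bar z=\E z^\phi$.

Let $(\partial_t+\cA_0)\varphi=\bar z$. Then $\|\partial_t\varphi\|_{L^2}+\|\nabla^2\varphi\|_{L^2}\le C\|\bar z\|_{L^2}$. Put $\varphi_i=\nabla^c_i\varphi$ and $\Phi=\varphi+\sum_i\theta_i\varphi_i$. The discrete product rule gives
\[
\nabla\Phi=\sum_i\varphi_i(\iota_i+\nabla\theta_i)+\mathsf q,\qquad
\mathsf q_y=\nabla_y\varphi-\sum_iy_i\varphi_i+\sum_i\theta_i(\cdot+y)\nabla_y\varphi_i .
\]
By \eqref{corr}, $\tn{\mathsf q}_2\le C\|\bar z\|_{L^2}$. With $\sigma_i=a(\iota_i+\nabla\theta_i)$, we have $\partial_t\theta_i=-\nabla^*\sigma_i$. Therefore
\[
(\partial_t+\cA)\Phi=\partial_t\varphi+\sum_i\theta_i\partial_t\varphi_i+\sum_{i,y}(\nabla_{-y}\varphi_i)\,\sigma_{i,y}(\cdot-y)+\nabla^*(a\mathsf q).
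\]
If $a$ is replaced by $a_0$ and $\theta_i$ by $0$, the right side becomes $(\partial_t+\cA_0)\varphi=\bar z$. In $L^2(\Omega)$, the fields $a-a_0$, $\sigma_i-a_0\iota_i$ and $\theta_i$ are $O(\sqrt{\vep L})$. Hence
\[
\tn{(\partial_t+\cA)\Phi-\bar z}_2\le C\sqrt{\vep L}\,\|\bar z\|_{L^2}.
\]
On the other hand, by \eqref{centred},
\[
\E\int\ip{z^\phi,(\partial_t+\cA)\Phi}\,dt=\E\int\ip{\phi\hat b,\nabla\Phi}\,dt=\E\int\ip{\phi\hat b,\mathsf q}\,dt .
\]
The last two displays give
\[
\|\bar z\|_{L^2}\le C\sqrt{\vep L}\,\tn{z^\phi}_2+C\sqrt\vep\,\|\phi\|_{L^2}.
\]
Combine this with Lemma~\ref{lem:sens}, and absorb the first term using $\vep L\le\kappa_0$. The bound on $\|\cdot\|_{-1}$ follows from \eqref{spectral}.
\end{proof}

\section{Convergence of the rescaled processes}\label{sec:conv}

\subsection{Removal of the nonlinear parts}

Write $r_p=\mathsf r(\sqrt\vep\,\nabla\eta(p))$ on $\{\max_p\sqrt\vep|\tau_p\eta|<\gamma\}$, and cut $\mathsf r$ off smoothly far from the origin. Then
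\begin{equation}\label{gdef}
g=\vep^{-1/2}\mathsf r(\sqrt\vep\,\nabla\eta)-A\eta
\end{equation}
is an observable, and we take $u$ to be its vector. By \eqref{tame}, $\bar v\approx\nu[\mathsf r]=v+O(\vep)$ and $\pi|r_p-v|\le C\sqrt\vep$. On $G_0$ we have $\Upsilon\approx\hat g$. Everywhere, $\Upsilon$ is bounded by a power of $m/\vep$.

\begin{proof}[Proof of Proposition~\ref{prop:BG}]
For $\|\phi\|=1$, the function $\ip{\phi,\hat g}$ is tame, and its gradient has mean square at most $C\vep$. Propositions~\ref{prop:transfer} and~\ref{prop:lang} give, for all $\phi$ and $f$,
\begin{equation}\label{static}
|\pi[\ip{\phi,\Upsilon}f]|\le\big(C\sqrt{\vep L}\,\cE(f)^{1/2}+\nn\|f\|_\infty\big)\|\phi\| .
\end{equation}
Let $\cL^s=(\cL+\cL^*)/2$ and $f_s=(n^{-1}-\cL^s)^{-1}\ip{\phi_s,\Upsilon}$. Then $\|f_s\|_\infty\le n\|\ip{\phi_s,\Upsilon}\|_\infty$. Taking $f=f_s$ in \eqref{static} gives
\[
n^{-1}\pi[f_s^2]+\cE(f_s)\le C\vep L\|\phi_s\|^2 .
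\]
Add the Dynkin formulas for $f_s(\eta_s)$ in forward and in reversed time, as in \cite[Chapter 2]{KLO}. The boundary terms and time derivatives cancel, and
\[
-2\int_0^t\cL^sf_s(\eta_s)\,ds=M_t+M_T^*-M^*_{T-t}.
\]
The martingales $M$ and $M^*$ each have terminal variance $2\int_0^T\cE(f_s)\,ds$. Doob's inequality bounds this term. The Cauchy--Schwarz inequality bounds the remaining term $n^{-1}\int_0^tf_s(\eta_s)\,ds$.
\end{proof}

\subsection{Tightness and characterization of limits}

\begin{proof}[Proof of Theorem~\ref{thm:main}(1)]
\textbf{Step 1.} For $\phi\in\Sc(\R^2)$ and $p\in\Z^2$, let $\phi_s(p)$ be the integral of $\phi$ over the cell $\delta^{1/2}V(p-U_\vep s+[0,1)^2)$. Periodize $\phi_s$ to a function on $\cR$. Then $X^\delta_t(\phi)=\ip{\phi_{t/\delta},\xi_{t/\delta}}$. Taking cell integrals commutes with translations, so $\partial_s\phi_s+A_\vep^{\mathsf T}\phi_s=\delta(\mathcal D_\delta\phi)_s$, where
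\[
\mathcal D_\delta\phi=\delta^{-1}\Big(\sum_y(A_\vep)_{0,y}\,\phi(\cdot-\delta^{1/2}Vy)-\delta^{1/2}(VU_\vep)\cdot\operatorname{grad}\phi\Big).
\]
The floor function thus causes no error, and \eqref{semimart} gives the exact identity
\begin{equation}\label{exact}
X_t^\delta(\phi)=X_0^\delta(\phi)+\int_0^tX_s^\delta(\mathcal D_\delta\phi)\,ds+M^\delta_t(\phi)+\int_0^{t/\delta}\ip{\phi_s,\Upsilon_s}\,ds ,
\end{equation}
with $M^\delta(\phi)$ a martingale. By Taylor's formula and the definitions of $U_\vep$ and $V$, $\mathcal D_\delta\phi\to\frac12\Delta\phi$ in $\Sc(\R^2)$. Also $\int\mathcal D_\delta\phi=0$.

\medskip\noindent\textbf{Step 2.} Uniformly in $s$, $\delta^{-1}\|\phi_s\|^2\to|\det V|\,\|\phi\|_{L^2}^2$. In the torus case, $\phi$ is periodized on the right side, here and below. By Proposition~\ref{prop:BG}, the last term of \eqref{exact} tends to zero locally uniformly in probability.

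The jumps of $M^\delta(\phi)$ are at most $\sqrt\vep\|\phi\|_{L^1}$. Up to a negligible error in $L^1$, its bracket is $\int_0^{t/\delta}\sum_pr_p\phi_s(p)^2\,ds$. This converges in $L^1$ to $v|\det V|\,t\|\phi\|^2_{L^2}$. The martingale central limit theorem \cite[Theorem 7.1.4]{EK} shows that $M^\delta(\phi)$ converges to a Brownian motion.

\medskip\noindent\textbf{Step 3.} Suppose that $\int\phi=0$. By \eqref{BL} and \eqref{tame},
\begin{equation}\label{var}
\E X_t^\delta(\phi)^2\le\frac Cn\sum_{k\ne0}\frac{|\widehat\phi_{t/\delta}(k)|^2}{|k|^2}+\nn,
\end{equation}
where $k$ runs over the Fourier modes of $\cR$ and $\widehat\phi_s(k)=\sum_p\phi_s(p)e^{ik\cdot p}$. The zero sum and a summation by parts give
\[
|\widehat\phi_s(k)|\le C_\phi\min\big(|k|/\sqrt\delta,\ \sqrt\delta/|k|\big),
\]
where $C_\phi$ is a Schwartz seminorm. Since $n\delta\ge1$, the right side of \eqref{var} is at most $CC_\phi^2$. Its upper limit is at most $C\ip{\phi,(-\Delta)^{-1}\phi}_{L^2}$.

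Apply this to $\mathcal D_\delta\phi$ and to $\phi-\phi_*\int\phi$. Each term of \eqref{exact} is then tight, with continuous limits. Mitoma's criterion \cite{Mitoma} says that tightness of $X^\delta(\phi)$ for every $\phi$ implies tightness of $X^\delta$.

\medskip\noindent\textbf{Step 4.} Every limit $X$ solves the martingale problem for \eqref{SHE}. By \cite{HS}, its law is determined by that of $X_0$. With $S_t=e^{t\Delta/2}$, the variable $X_t(\phi)$ is the sum of $X_0(S_t\phi)$ and an independent centred Gaussian variable of variance $v|\det V|\int_0^t\|S_s\phi\|^2_{L^2}\,ds$.

Let $\int\phi=0$. By stationarity, $X^\delta_t(\phi)$ has the law of $X_0^\delta(\phi(\cdot+h))$ for some $h=O(\sqrt\delta)$. So $X_t(\phi)$ has the law of $X_0(\phi)$. By Step 3, $X_0(S_t\phi)\to0$ in $L^2$ as $t\to\infty$. Hence $X_0(\phi)$ is centred Gaussian with variance $v|\det V|\ip{\phi,(-\Delta)^{-1}\phi}_{L^2}$.
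\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:det}]
In case (1), identity \eqref{exact} holds with $u=0$ and without its last term. The symbol of $\mathcal D_\delta$ has nonpositive real part, and all its derivatives are $O(1+|k|)$ uniformly in $\delta$. So $e^{t\mathcal D_\delta}$ is equicontinuous on $\Sc(\R^2)$ for bounded $t$. By Duhamel's formula,
\[
X_t^\delta(\phi)=X_0^\delta(e^{t\mathcal D_\delta}\phi)+\int_0^tdM_s^\delta(e^{(t-s)\mathcal D_\delta}\phi).
\]
The Banach--Steinhaus theorem now bounds $\E X^\delta_t(\mathcal D_\delta\phi)^2$. This replaces \eqref{var}, and tightness and identification follow as above.

In case (2), let $\varsigma$ be the first time that $\|\nabla\eta_t\|>\vep^{-1/8}$. Before $\varsigma$, the drift of $\xi$ is $A\xi+\Upsilon$, with $|\Upsilon(p)|\le C\sqrt\vep(1+|\nabla\eta(p)|^2)\le C\vep^{1/4}$. Since $A+A^{\mathsf T}\le0$, we have $\cL\|\nabla\eta\|^2\le Cn$ before $\varsigma$. Therefore
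\[
\mathbb P(\varsigma\le Tn)\le\vep^{1/4}\big(\|\nabla\eta_0\|^2+CTn^2\big)\to0 .
\]
Stop the martingale and $\Upsilon$ at time $\varsigma$. The last term of \eqref{exact} is then $O(n\vep^{1/4})\to0$, and $r_p\to v$ uniformly before $\varsigma$. The argument for case (1) applies.
\end{proof}

\section{Sharpness of the threshold}\label{sec:sharp}

Let $\mathcal H(k)$ be the second derivative of $v$ as $(\mathsf d,\mathsf c)$ moves in the direction $k$. The direction $(1,1)$ keeps $\mathsf b$ fixed, and
\[
v=(1-e^{-\mathsf b})+\frac{(1-e^{-\mathsf b})^2}{e^{\mathsf c}-1}.
\]
Thus $\mathcal H(k)\ge c|k|^2$ on a cone around $\pm(1,1)$. Let $\mathcal K$ be the set of Fourier modes of $\cR$ in this cone with $0<|k|\le m^{-9/10}$. Then
\[
|\mathcal K|\le Cm^{1/5},\qquad\sum_{k\in\mathcal K}|k|^{-2}\asymp Ln .
\]
Let $\Pi$ be the orthogonal projection onto these modes, and put
\[
f=\tfrac12\|\Pi\eta\|^2,\qquad F=\ip{\one,\Upsilon}.
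\]
By \eqref{BL} and \eqref{tame}, $\Pi\eta(p)$ has norm at most $C\sqrt L$ in $L^4(\nu)$ and $L^4(\pi)$. Also $\Var_\pi f\le C\sum_{\mathcal K}|k|^{-4}+\nn\le Cn^2$.

\begin{lem}\label{lem:cov}
We have $\Cov_\pi(F,f)\ge c\sqrt\vep\,Ln$.
\end{lem}

\begin{proof}
By \eqref{tame}, it suffices to bound $\Cov_\nu(\sum_pg(p),f)$ for $g$ in \eqref{gdef}. Let $\mathsf e$ be $\sqrt{2/n}\cos(k\cdot p)$ or $\sqrt{2/n}\sin(k\cdot p)$ with $k\in\mathcal K$. The covariance $\Cov_\nu(\sum_pg,\ip{\mathsf e,\eta}^2)$ is the second derivative at $s=0$ of the mean of $\sum_pg$ under the law proportional to $e^{s\ip{\mathsf e,\eta}}\nu$.

Realize this law by adding the drift $s\mathsf e$ to the Langevin equation. The derivatives of $\zeta$ in $s$ are the stationary solutions of
\[
(\partial_t+\cA)\zeta'=\mathsf e,\qquad(\partial_t+\cA)\zeta''=-\nabla^*\big(a'[\nabla\zeta',\nabla\zeta']\big).
\]
The covariance equals $\E\sum_p\big(b'[\nabla\zeta',\nabla\zeta']+b\cdot\nabla\zeta''\big)$.

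Put $\bar{\mathsf e}=\mathsf e/\lambda_0(k)$. Then $|\nabla\bar{\mathsf e}|\le\mathsf m:=C/(|k|\sqrt n)$. The difference $\zeta'-\bar{\mathsf e}$ solves \eqref{par} with data $-(a-a_0)\nabla\bar{\mathsf e}$. Lemma~\ref{lem:CZ} gives
\[
\E\sum_p|\nabla(\zeta'-\bar{\mathsf e})|^4\le C\vep^2n\,\mathsf m^4,\qquad\E\sum_p|\nabla\zeta''|^2\le C\vep n\,\mathsf m^4 .
\]
Moreover $b'=\sqrt\vep\,\mathsf g''(0)+O(\vep|\nabla\zeta|)$ and $\|b\|_2\le C\sqrt\vep$. So the covariance is
\[
\sqrt\vep\sum_p\mathsf g''(0)[\nabla\bar{\mathsf e},\nabla\bar{\mathsf e}]+O(\vep|k|^{-2})
=\sqrt\vep\,\frac{\mathcal H(k)+o(|k|^2)}{\lambda_0(k)^2}\ge\frac{c\sqrt\vep}{|k|^2}.
\]
Sum over an orthonormal basis of the range of $\Pi$.
\end{proof}

\begin{lem}\label{lem:cubic}
For any observable $g$, the function $\mathcal T=\ip{\Pi\eta,\hat g}$ satisfies
\[
\|\mathcal T-\nu\mathcal T\|_{-1}^2+\nu\|\partial\mathcal T\|^2\le C(\vep L^2+1)n .
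\]
\end{lem}

\begin{proof}
Let $\mathsf e_k=n^{-1/2}e^{ik\cdot p}$ and $\hat g_k=\ip{\hat g,\mathsf e_k}$. By \eqref{BL}, $\|\hat g_k\|_4\le C$. Since $\partial\mathcal T=\nabla^*(\hat b\,\Pi\eta)+\Pi\hat g$, we get $\nu\|\partial\mathcal T\|^2\le C(\vep Ln+|\mathcal K|)$. By \eqref{spectral}, it remains to prove that
\[
\Var\int_0^n\mathcal T(\zeta_t)\,dt\le C(\vep L^2+1)n^2 .
\]

\noindent\textbf{Step 1.} We replace $\Pi\zeta$ by a Gaussian field. The components of $\vep^{-1/2}\overline\Psi'(\sqrt\vep\,\nabla\eta)-a_0\nabla\eta$ are observables. Hence
\[
\partial H=\bar\cA\eta+\nabla^*\hat{\mathbf g}.
\]
Here $\hat{\mathbf g}$ is a vector of centred observables, and $\bar\cA$ has constant coefficients and symbol $\bar\lambda(k)=\lambda_0(k)+O(\vep|k|^2)$. Let $\zeta^0$ be the stationary solution of $d\zeta^0=-\bar\cA\zeta^0dt+\sqrt2\,d\mathsf B$. Then $R_k=\ip{\zeta-\zeta^0,\mathsf e_k}$ solves
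\[
\dot R_k=-\bar\lambda(k)R_k-\ip{\hat{\mathbf g},\nabla\mathsf e_k}.
\]
Proposition~\ref{prop:lang} gives $\|R_k\|_4\le C$, and then \eqref{BL} gives $\|\dot R_k\|_4\le C|k|$.

Cut $[0,n]$ into intervals of length $\mathsf s\asymp m^{1/2}$, and freeze $R_k$ on each of them. On one interval, Proposition~\ref{prop:lang} gives $\|\int\hat g_k\,dt\|_4\le C\sqrt{\mathsf s}$. Therefore
\[
\Big\|\int_0^n\ip{\Pi(\zeta-\zeta^0),\hat g}\,dt\Big\|_2\le C|\mathcal K|\,n\big(\mathsf s^{-1/2}+\mathsf s\,m^{-9/10}\big)\le Cn .
\]

\noindent\textbf{Step 2.} Let $\psi=\one_{[0,n]}\Pi\zeta^0$ and $\Theta=\int\ip{\psi,\hat g}\,dt$. The field $\psi$ is linear in $\mathsf B$, so $\phi^\by=\D_\by\psi$ is deterministic. Moreover
\[
\int\|\phi^\by\|_{L^2}^2\,d\by=\tn\psi_2^2\le CLn^2,\qquad\tn\psi_8\le C\tn\psi_2 .
\]
By \eqref{dual},
\[
\D_\by\Theta=\int\ip{\phi^\by,\hat g}\,dt+\sqrt2\,z^\psi(\by).
\]
By Proposition~\ref{prop:lang}, the first term contributes at most $C\vep L\tn\psi_2^2$ to $\E\|\D\Theta\|^2_{L^2}$.

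The law of $z^\psi$ is invariant under spatial translations, and its spatial sum is zero. So $\E z^\psi=0$. The Poincar\'e inequality, Lemma~\ref{lem:sens} and Proposition~\ref{prop:lang} now give
\[
\tn{z^\psi}_2^2\le C\int\tn{z^{\phi^\by}}_2^2\,d\by+C\vep L\tn\psi_8^2\le C\vep L\tn\psi_2^2 .
\]
Hence $\Var\Theta\le C\vep L^2n^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(2)]
\textbf{Step 1.} Let $\chi=(n^{-1}-\cL)^{-1}F$. It has mean zero under $\pi$. By \eqref{static},
\begin{equation}\label{chi}
n^{-1}\pi[\chi^2]+\cE(\chi)\le C\vep Ln .
\end{equation}
On $G_0$, the second-order terms of $\cL f$ and $\cL^*f$ are equal by \eqref{rstar}. So
\[
(\cL-\cL^*)f=\vep^{-1/2}\ip{\Pi\eta,r+r^*}.
\]
There, $\vep^{-1/2}(r+r^*)=(A-A^{\mathsf T})\eta+g$ for an observable $g$. The operators $A-A^{\mathsf T}$ and $\nabla^c_i$ are antisymmetric and commute with $\Pi$, and $\Pi\one=0$. Thus $(\cL-\cL^*)f=\ip{\Pi\eta,\hat g}$ on $G_0$, and this function is tame. Next,
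\[
2\cE(\chi,f)=2\pi[Ff]-\frac2n\pi[\chi f]-\pi[\chi(\cL-\cL^*)f].
\]
Bound the first term by Lemma~\ref{lem:cov}, and the second by \eqref{chi}. For the third, use \eqref{chi}, Lemma~\ref{lem:cubic} and Proposition~\ref{prop:transfer}. For small $\kappa_0$ we obtain
\begin{equation}\label{lower}
\cE(\chi,f)\ge\sqrt\vep\,Ln\big(c-C\sqrt{\vep L}-CL^{-1/2}\big)\ge\tfrac c2\sqrt\vep\,Ln .
\end{equation}

\noindent\textbf{Step 2.} For a function $h$ of the gaps, let $M^h$ be its Dynkin martingale, and put $\widehat M^h=\int_0^\infty e^{-s/n}dM^h_s$. Then $\E[\widehat M^h\widehat M^{h'}]=n\cE(h,h')$. Define $\widehat M$ in the same way from the martingale part $M$ of $\sum_p\eta_t(p)$. By Dynkin's formula,
\[
Y=n^{-1}\big(\widehat M+\chi(\eta_0)+\widehat M^\chi\big).
\]
On $G_0$, every jump increases $\sum_p\eta(p)$ by $\sqrt\vep$. So, for $h\in\{\chi,f\}$, the mean covariation rate of $M$ and $M^h$ is $\approx\sqrt\vep\,\pi[\cL h]=0$.

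Put $Y_1=\widehat M/n$ and $Y_2=\widehat M^f/(n\sqrt L)$. From \eqref{chi} and \eqref{lower},
\begin{gather*}
\E Y_1^2\to\frac v2,\qquad\E[YY_1]\to\frac v2,\qquad\E[Y_1Y_2]\to0,\\
\E[YY_2]\ge c\sqrt{\vep L}-o(1),\qquad\E Y^2\le\frac v2+C\vep L+o(1).
\end{gather*}
On $G_0$, the jump of $f$ at $p$ is at most $\sqrt\vep(|\Pi\eta(p)|+1)$. The fourth moment bound on $\Pi\eta(p)$ and the Burkholder--Rosenthal inequality show that $Y_2$ is bounded in $L^4$. So is $Y_1$.

Hence $(Y,Y_1,Y_2)$ is tight. The mean of $Y$, and all second moments except possibly $\E Y^2$, pass to any limit point. By Bessel's inequality, the limit of $Y$ has variance at least $v/2+c\kappa$. Fatou's lemma gives the upper bound.

\medskip\noindent\textbf{Step 3.} Take smooth, normalized partitions of unity $\phi_m$ for the period lattices of $X^\delta$, converging in $\Sc(\R^2)$. Then $\bar X=X^\delta(\phi_m)$ for every choice of $U_\vep$. If the convergence in (1) held, $\bar X-\bar X_0$ would converge to a Brownian motion of variance $v$. Proposition~\ref{prop:BG} gives $\E(\bar X_t-\bar X_0)^2\le C(t+t^2)$. So $Y$ would converge to a Gaussian variable of variance $v/2$, contrary to Step 2.
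\end{proof}

\section{List of frequent notations}\label{sec:not}

\noindent$n$, $L$, $\nn$: the numbers $m^2$ and $\log m$, and a negligible quantity.\\
$\eta$, $\xi$, $\zeta$: the particle field, its centred version, and the Langevin dynamics.\\
$\pi$, $\pi_j$, $\nu$: the stationary measure, its partly continuous versions, and its continuous version.\\
$G_j$: the configurations with no $j$-bad triangle.\\
$\cA$, $\cA_0$: the Hessian of $H$ and its constant-coefficient approximation.\\
$\Upsilon$: the nonlinear part of the drift, defined in \eqref{semimart}.\\
$\theta_i$, $\hat g$: the correctors and a centred observable, defined in Section~\ref{sec:nonlin}.

\end{document}
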